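# A short proof of the Riesz basis theorems for p-subordinate perturbations of normal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two main theorems of C. Wyss, *Riesz bases for p-subordinate perturbations of normal operators*. The first is the Markus–Matsaev theorem with a lower-limit condition on the counting function. We prove it by integrating over a lacunary sequence of circles. Montel's theorem supplies the circles, and one Poisson integral gives both unconditionality and completeness. The usual assumption that the unperturbed spectrum lies on finitely many rays is not needed. The second theorem, on separated clusters of eigenvalues, follows from the same contour estimate.

## 1. Introduction

Throughout, $G$ is a normal operator with compact resolvent on a complex Hilbert space $H$. We put $T=G+S$ on $\mathcal D(G)$, where $\mathcal D(G)\subset\mathcal D(S)$ and, for some $0\le p<1$ and $b\ge0$,

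$$
\|Su\|\le b\,\|u\|^{1-p}\|Gu\|^p\qquad(u\in\mathcal D(G)).\tag{1}
$$

Eigenvalues are counted with algebraic multiplicity. The *spectral subspace* of $T$ for a bounded set is the sum of the root subspaces of the eigenvalues in that set. If $T$ has compact resolvent, this subspace is finite-dimensional and $T$-invariant.

Closed subspaces $V_k$ form a *Riesz basis* if their span is dense and there is a constant $C$ such that

$$
C^{-1}\sum\|x_k\|^2\le\Big\|\sum x_k\Big\|^2\le C\sum\|x_k\|^2\tag{2}
$$

for all finite sums with $x_k\in V_k$. Equivalently, an isomorphism of $H$ carries them to a complete orthogonal family. If the $V_k$ are finite-dimensional spectral subspaces, choosing a Jordan basis in each gives a Riesz basis with parentheses of root vectors.

### The theorems

Let $N(r)$ be the number of eigenvalues $\lambda$ of $G$ with $|\lambda|\le r$. Let $\nu_\ell(r)$ be the number with $\big||\lambda|-r\big|<\ell r^p$.

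**Theorem A.** *Suppose that*

$$
\liminf_{r\to\infty}N(r)/r^{1-p}<\infty,\tag{3}
$$

*or, more generally, that*

$$
\liminf_{r\to\infty}\nu_\ell(r)<\infty\quad\text{for some }\ell>b.\tag{4}
$$

*Then $T$ has compact resolvent, and there are radii $0=\rho_0<\rho_1<\cdots\to\infty$ such that the spectral subspaces of $T$ for the annuli $\rho_{k-1}\le|z|<\rho_k$ form a Riesz basis of $H$.*

Theorem 6.1 of [W] is the case in which (3) holds and $\sigma(G)$ lies on finitely many rays from the origin. The next statement is Theorem 6.2 of [W].

**Theorem B.** *Let $0\le\theta_1<\dots<\theta_n<2\pi$, $\beta_j\ge0$ and $l_j>\beta_j+b$. For each $j$, let $(r_{jk})_{k\ge1}$ be a nonnegative sequence increasing to infinity, with*

$$
r_{jk}+l_jr_{jk}^p\le r_{j,k+1}-l_jr_{j,k+1}^p\quad\text{for large }k.\tag{5}
$$

*Suppose that $\sigma(G)$ lies in the union of the segments*

$$
L_{jk}=\{e^{i\theta_j}x:\ x\ge0,\ |x-r_{jk}|\le\beta_jr_{jk}^p\}.
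$$

*Let $b<\alpha<\min_j(l_j-\beta_j)$ and put*

$$
K_{jk}=\{e^{i\theta_j}(x+iy):\ x\ge0,\ |x-r_{jk}|\le(\beta_j+\alpha)r_{jk}^p,\ |y|\le\alpha x^p\}.
$$

*Then $T$ has compact resolvent, and for some $k_0$ the following hold.*

1. *The sets $K_{jk}$ with $k\ge k_0$ are disjoint and contain all but finitely many eigenvalues of $T$. For $k\ge k_0$, $T$ has as many eigenvalues in $K_{jk}$ as $G$ has in $L_{jk}$.*
2. *The spectral subspaces $V_{jk}$ for these sets, together with the spectral subspace $V_0$ for the remaining eigenvalues, form a Riesz basis.*
3. *Suppose there are $m,q>0$ such that, for almost all $(j,k)$, the segment $L_{jk}$ contains at most $m$ eigenvalues of $G$, and distinct eigenvalues of $T$ in $K_{jk}$ are more than $qr_{jk}^p$ apart. Then the root subspaces of $T$ form a Riesz basis.*

Since $V_0$ is finite-dimensional, it may be split further into any direct sum, for instance according to the sets $K_{jk}$ with $k<k_0$, as in [W].

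### Previous work

Markus and Matsaev ([MM], [M, Theorem 6.12]) obtained a Riesz basis with parentheses when $\sigma(G)$ lies on finitely many rays and (3) holds with $\limsup$. Wyss [W] replaced $\limsup$ by $\liminf$ and proved Theorem B.

For self-adjoint $G$, Shkalikov [S] needs only a local condition like (4), imposed on each half-axis separately; see the statement in [MS2, §1]. Motovilov and Shkalikov [MS1, MS2] treat self-adjoint $G$ with spectral gaps and possibly non-discrete spectrum. Mityagin and Siegl [MiS] treat a different, local form-subordination condition with arbitrary multiplicities. We do not reprove these self-adjoint variants.

### What is new

The contribution is the proof. The proofs in [M] and [W] follow one scheme, which is also used in the more recent [MS2]. We replace its main steps as follows.

| Task | Established proof | This paper |
|---|---|---|
| Contours | Parabolas around each ray, cut by segments | Concentric circles |
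| Crossing the spectrum | An auxiliary operator with an artificial gap, and a Cartan-type lower bound outside exceptional discs | An $m\times m$ block of $I+S(G-z)^{-1}$, and Montel's theorem |
| Unconditionality | Four weighted integral estimates, combined by Hölder's inequality | One Poisson integral and a geometric series |
| Completeness | A separate argument | Immediate from the same estimate |
| Theorem B, part 3 | A further use of the Cartan-type bound | An explicit polynomial in a matrix |

The first four rows concern Theorem A. The key observation is that this theorem leaves the parentheses free, so the contours may be taken very far apart. Like the statement in [W], our argument gives no bound on the size of the parentheses.

Several ingredients are borrowed. Lemma 1 is classical (cf. [M, Lemma 6.2]). Comparing Riesz projections through the resolvent identity, and isolating a few eigenvalues in a finite determinant, are ideas from the Markus–Matsaev proof. That sparse grouping can make an expansion unconditional is familiar from the blocking method of Johnson and Zippin [JZ]. Completeness is obtained by comparing partial sums in [MS1], and by Liouville's theorem in [W]. Basis properties of weak perturbations are also studied in [VM] and [D]. I have not compared the full texts of [VM], [D] and [S], and I claim no priority for dropping the ray hypothesis.

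We use without proof only the spectral theorem, elementary complex analysis, and the basic properties of Riesz projections [K, §§I.4.6, III.6]. The letters $C,c$ denote positive constants that may change from line to line.

## 2. Two lemmas

For $z\notin\sigma(G)\cup\{0\}$ put

$$
R=R(z)=(G-z)^{-1},\qquad \Phi=\Phi(z)=I+SR(z).
$$

If $t=\|Ru\|+\|u\|/|z|$, then $\|Ru\|\le t$ and $\|GRu\|=\|u+zRu\|\le|z|t$. Hence (1) gives

$$
\|SR(z)u\|\le b|z|^p\Big(\|R(z)u\|+\frac{\|u\|}{|z|}\Big).\tag{6}
$$

This is our only use of (1). It shows that $\Phi(z)$ is bounded, and the resolvent identity then shows that $\Phi$ is holomorphic.

Let $Q$ be a spectral projection of $G$, possibly $I$, and let $a>0$. If $z$ has distance at least $a|z|^p$ from the eigenvalues belonging to $Q$, then (6) gives

$$
\|SR(z)Q\|\le b/a+b|z|^{p-1}.\tag{7}
$$

Finally, $T-z=\Phi(z)(G-z)$. So whenever $\Phi(z)$ is invertible, $T-z$ has the compact inverse

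$$
(T-z)^{-1}=R\Phi^{-1}=R-R\Phi^{-1}SR.\tag{8}
$$

**Lemma 1.** *Let $\Pi_k$ be bounded projections with $\Pi_j\Pi_k=0$ for $j\ne k$, whose ranges span a dense subspace. If*

$$
\sum_k|(\Pi_ku,v)|\le C\|u\|\|v\|\qquad(u,v\in H),\tag{9}
$$

*then their ranges form a Riesz basis.*

*Proof.* Let $x=\sum x_k$ be a finite sum with $x_k\in\operatorname{ran}\Pi_k$. For signs $\varepsilon_k=\pm1$, the corresponding finite sum $U=\sum\varepsilon_k\Pi_k$ has norm at most $C$. Since $Ux=\sum\varepsilon_kx_k$ and $U^2x=x$,

$$
C^{-2}\|x\|^2\le\Big\|\sum\varepsilon_kx_k\Big\|^2\le C^2\|x\|^2 .
$$

The average of the middle term over all signs is $\sum\|x_k\|^2$. ∎

Orthogonal projections onto mutually orthogonal subspaces satisfy (9) with $C=1$, by the Cauchy–Schwarz inequality.

**Lemma 2.** *Let $\Gamma_k$ be piecewise smooth simple closed curves avoiding $\sigma(G)\cup\{0\}$, on which $\Phi$ is invertible and $\|\Phi^{-1}\|\le M$. Suppose that*

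$$
W:=\sup_{\lambda\in\sigma(G)\cup\{0\}}\ \sum_k\int_{\Gamma_k}\frac{|z|^p\,|dz|}{|z-\lambda|^2}<\infty .
$$

*Then the Riesz projections $P_k$ of $T$ and $Q_k$ of $G$ for the interior of $\Gamma_k$ satisfy*

$$
\sum_k\big|((P_k-Q_k)u,v)\big|\le \frac{bMW}{\pi}\|u\|\|v\|.\tag{10}
$$

*Proof.* Let $\mu$ be the sum of the measures $|z|^p|dz|$ on the curves $\Gamma_k$. Expanding $u$ in an orthonormal eigenbasis of $G$ gives $\int\|Ru\|^2d\mu\le W\|u\|^2$. Taking $\lambda=0$ gives $\int|z|^{-2}d\mu\le W$.

By normality, $\|R^*v\|=\|Rv\|$. Hence, by (8) and (6), the left side of (10) is at most

$$
\frac1{2\pi}\sum_k\int_{\Gamma_k}|(\Phi^{-1}SRu,R^*v)|\,|dz|
\le\frac{bM}{2\pi}\int\Big(\|Ru\|+\frac{\|u\|}{|z|}\Big)\|Rv\|\,d\mu .
$$

Now apply the Cauchy–Schwarz inequality. ∎

## 3. Proof of Theorem A

First, (3) implies (4) for every $\ell>b$. Indeed, there are arbitrarily large $t$ with $N(t)\le Ct^{1-p}$. The interval $(t/2,t)$ contains at least $t^{1-p}/(8\ell)$ disjoint open intervals of length $2\ell t^p$. One of them contains the moduli of at most $8\ell C$ eigenvalues, and its midpoint $r$ satisfies $\nu_\ell(r)\le8\ell C$.

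So assume (4).

**Lemma 3.** *There are $\delta,M>0$ and arbitrarily large $\rho$ such that*

$$
\big|\rho-|\lambda|\big|\ge\delta\rho^p\quad(\lambda\in\sigma(G)),\qquad
\|\Phi(z)^{-1}\|\le M\quad(|z|=\rho).
$$

*Proof.* Choose $r_n\to\infty$ with $\nu_\ell(r_n)=m$ constant, and put $h_n=r_n^p$. Let $\lambda_{n1},\dots,\lambda_{nm}$ be the eigenvalues counted by $\nu_\ell(r_n)$, and let $E_n$ be the corresponding spectral projection of $G$, of rank $m$. Below, $n$ is large and all constants are independent of $n$.

*Step 1: an annulus free of eigenvalues of $G$.* After passing to a subsequence, $(|\lambda_{nj}|-r_n)/h_n$ converges for each $j$. Fix $a\in(b,\ell)$. Choose a nonempty open interval $J$ whose closure lies in $(a-\ell,\ell-a)$ and contains none of these $m$ limits. Put

$$
\zeta_n(w)=r_n\exp(wh_n/r_n),\qquad A_n=\{z:\ |z|\in\zeta_n(J)\}.
$$

Uniformly for bounded $w\in\mathbb C$, we have $\zeta_n(w)=r_n+h_n(w+o(1))$. In particular $|z|^p=h_n(1+o(1))$ on $A_n$. By the choice of $J$, there is $\delta>0$ such that

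$$
\big||z|-|\lambda|\big|\ge\delta|z|^p\qquad(z\in A_n,\ \lambda\in\sigma(G)).
$$

The same holds with $a$ in place of $\delta$ unless $\lambda$ is one of the $\lambda_{nj}$.

Let $\Psi_n=I+SR(I-E_n)$, and let $D_{nj}$ be the disc with centre $\lambda_{nj}$ and radius $\ell h_n$. Fix $\kappa\in(b/a,1)$. By (7),

$$
\|\Phi\|\le C\ \text{ and }\ \|\Psi_n-I\|\le\kappa\ \text{ on }A_n,\qquad
\|\Phi-I\|\le\kappa\ \text{ on }A_n\setminus\bigcup_jD_{nj}.\tag{11}
$$

It remains to find a circle in $A_n$ on which $\Phi^{-1}$ is also uniformly bounded inside the discs. If $m=0$ we are done.

*Step 2: reduction to a scalar function.* The operators $\Phi$ and $\Psi_n$ agree on $\ker E_n$. With respect to $H=\operatorname{ran}E_n\oplus\ker E_n$, therefore,

$$
\Psi_n^{-1}\Phi=\begin{pmatrix}F_n&0\\ Y_n&I\end{pmatrix},
$$

where $F_n$ and $Y_n$ are holomorphic and uniformly bounded on $A_n$. Let $d_n=\det F_n$, an $m\times m$ determinant. Then $|d_n|\le C$, and Cramer's rule gives

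$$
\|\Phi(z)^{-1}\|\le C/|d_n(z)|\quad\text{whenever }d_n(z)\ne0.\tag{12}
$$

Outside the discs, $F_n^{-1}$ is a corner of $\Phi^{-1}\Psi_n$, which is uniformly bounded by (11). So $|d_n|\ge c$ there.

*Step 3: choice of the circle.* On the strip $\operatorname{Re}w\in J$ define

$$
z_{nj}(w)=\frac{\lambda_{nj}}{|\lambda_{nj}|}\,\zeta_n(w)\in A_n,\qquad f_{nj}=d_n\circ z_{nj}.
$$

By Montel's theorem, after passing to a subsequence, $f_{nj}\to f_j$ locally uniformly for each $j$.

No $f_j$ vanishes identically. To see this, fix $m+1$ points $w_0,\dots,w_m$ of the strip at mutual distances at least $3\ell$. Their images under $z_{nj}$ are more than $2\ell h_n$ apart, so one image lies outside all $m$ discs. Thus $\max_i|f_{nj}(w_i)|\ge c$, and this inequality passes to the limit.

The $f_j$ therefore have at most countably many zeros, and we can choose $x\in J$ such that the line $\operatorname{Re}w=x$ contains none of them. By uniform convergence and (12), $\Phi^{-1}$ is uniformly bounded on the arcs

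$$
\{z_{nj}(x+iy):\ |y|\le2\ell\},\qquad j=1,\dots,m,
$$

of the circle $|z|=\zeta_n(x)$. These arcs cover the part of the circle inside the discs, because the argument of a point of $D_{nj}$ differs from $\arg\lambda_{nj}$ by at most $\arcsin(\ell h_n/|\lambda_{nj}|)<2\ell h_n/r_n$. Take $\rho=\zeta_n(x)$. ∎

*Proof of Theorem A.* By Lemma 3 and (8), $T$ has compact resolvent. Choose radii $\rho_1,\rho_2,\dots$ from Lemma 3 with $\rho_{k+1}\ge3\rho_k$, and let $\Gamma_k$ be the circle $|z|=\rho_k$. The Poisson integral gives

$$
\int_{\Gamma_k}\frac{|z|^p\,|dz|}{|z-\lambda|^2}
=\frac{2\pi\rho_k^{1+p}}{\big|\rho_k^2-|\lambda|^2\big|}
\le\frac{2\pi\rho_k^p}{\big|\rho_k-|\lambda|\big|}.
$$

For a given $\lambda\in\sigma(G)\cup\{0\}$, at most one $k$ satisfies $\big|\rho_k-|\lambda|\big|<\rho_k/2$, and that term is at most $2\pi/\delta$. Hence

$$
W\le\frac{2\pi}{\delta}+4\pi\sum_{k\ge1}\rho_k^{p-1}<\infty,
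$$

and (10) holds.

Put $P_0=Q_0=0$. The Riesz projections of $T$ for the annuli are

$$
\Pi_k=P_k-P_{k-1}=(Q_k-Q_{k-1})+(P_k-Q_k)-(P_{k-1}-Q_{k-1}).
$$

The $Q_k-Q_{k-1}$ are orthogonal projections with mutually orthogonal ranges, so (10) yields (9).

If $v$ is orthogonal to the ranges of all $\Pi_k$, then (10) also yields

$$
0=(P_kv,v)=(Q_kv,v)+o(1)\longrightarrow\|v\|^2 .
$$

Thus the ranges span a dense subspace, and Lemma 1 applies. ∎

## 4. Proof of Theorem B

Here the contours are given, and Lemma 3 is not needed.

**Part 1.** The set $K_{jk}$ is convex and contains $L_{jk}$. Its diameter, and hence its perimeter, is $O(r_{jk}^p)$ as $k\to\infty$. For large $k$ it meets no other $K_{j'k'}$. For $j'=j$ this follows from (5) and $\beta_j+\alpha<l_j$. For $j'\ne j$ it holds because the arguments of the points of $\bigcup_kK_{jk}$ tend to $\theta_j$ at infinity.

Fix $a\in(b,\alpha)$. Suppose $|z-\lambda|<a|z|^p$ with $\lambda\in L_{jk}$, and write $z=e^{i\theta_j}(x+iy)$. As $|z|\to\infty$, the ratios of $|z|$, $|\lambda|$, $r_{jk}$ and $x$ tend to $1$ uniformly. So for large $|z|$ we have $|z-\lambda|<\alpha\min(x,r_{jk})^p$, which places $z$ in the interior of $K_{jk}$.

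Consequently, for large $r_0\ge1$, we have $\operatorname{dist}(z,\sigma(G))\ge a|z|^p$ on

$$
\Omega=\{|z|\ge r_0\}\setminus\bigcup_{j,k}\operatorname{int}K_{jk}.
$$

After enlarging $r_0$, (7) and (8) give

$$
\|SR(z)\|\le\kappa<1,\qquad
\|(T-z)^{-1}\|\le\frac{(1-\kappa)^{-1}}{\operatorname{dist}(z,\sigma(G))}\le C|z|^{-p}\qquad(z\in\Omega).\tag{13}
$$

In particular, $T$ has compact resolvent.

Choose $k_0$ so that, for $k\ge k_0$, (5) holds and $K_{jk}$ lies in $|z|>r_0$ and meets no other $K_{j'k'}$. From now on $k\ge k_0$. Then $\partial K_{jk}\subset\Omega$. The part of $\sigma(T)$ outside these sets is bounded, hence finite.

By (13), $I+tSR$ is invertible on $\partial K_{jk}$ for $0\le t\le1$. The Riesz projection of $G+tS$ for $K_{jk}$ is thus norm continuous in $t$ and has constant rank. This proves part 1.

**Part 2.** We apply Lemma 2 to the curves $\partial K_{jk}$. To bound $W$, it suffices to fix $j$, which we drop from the notation. Put $s_k=r_k^{1-p}$. By (5) and the mean value theorem,

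$$
s_{k+1}-s_k\ge(1-p)r_{k+1}^{-p}(r_{k+1}-r_k)\ge(1-p)l>0.
$$

Let $z\in\partial K_k$ and $\lambda\in\sigma(G)\cup\{0\}$. Since $|z-\lambda|\ge cr_k^p$ and $\big||z|-r_k\big|\le Cr_k^p$,

$$
C|z-\lambda|\ge r_k^p+\big|r_k-|\lambda|\big|\ge r_k^p\Big(1+\big|s_k-|\lambda|^{1-p}\big|\Big).
$$

The last step holds because $r_k^p|\lambda|^{1-p}$ lies between $r_k$ and $|\lambda|$. Therefore

$$
\sum_k\int_{\partial K_k}\frac{|z|^p\,|dz|}{|z-\lambda|^2}\le C\sum_k\Big(1+\big|s_k-|\lambda|^{1-p}\big|\Big)^{-2}.
$$

This is bounded independently of $\lambda$, since the $s_k$ are uniformly separated.

The spectral subspaces of $G$ for the sets $K_{jk}$ are mutually orthogonal. So Lemma 2 yields (9) for the Riesz projections onto the $V_{jk}$. Including the projection onto $V_0$ only changes the constant.

For density, let $v$ be orthogonal to all root vectors of $T$, and let $u\in H$. The function $f(z)=((T-z)^{-1}u,v)$ is entire, because the principal parts of the resolvent have their ranges in the root subspaces. By (13), $f$ is bounded on $\Omega$. By the maximum principle, the same bound holds on every $K_{jk}$ with $k\ge k_0$. The rest of the plane is bounded, so $f$ is constant by Liouville's theorem.

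By (13), $f$ tends to $0$ along any ray whose direction is none of the $\theta_j$. Thus $f=0$ for every $u$. This means $v\perp\mathcal D(G)$, so $v=0$. Lemma 1 proves part 2.

**Part 3.** We may take $m$ to be an integer. Consider a pair $(j,k)$ satisfying the additional hypotheses, so that $\dim V_{jk}\le m$ by part 1. Put $r=r_{jk}$ and $z_0=e^{i\theta_j}r$. On $V_{jk}$ define

$$
B=r^{-p}(T-z_0)=\frac{i\,r^{-p}}{2\pi}\int_{\partial K_{jk}}(z-z_0)(T-z)^{-1}\,dz .
$$

By (13), $\|B\|\le C$ uniformly in $(j,k)$. Distinct eigenvalues of $B$ are more than $q$ apart. For each eigenvalue $\mu$ of $B$, put

$$
g(t)=\prod_{\mu'\in\sigma(B)\setminus\{\mu\}}\Big(\frac{t-\mu'}{\mu-\mu'}\Big)^m .
$$

Then $g(B)$ vanishes on the root subspaces of all $\mu'\ne\mu$. Since $g(1)=1$, the operator $I-g(B)$ is nilpotent on the root subspace of $\mu$. Hence the Riesz projection of $B$ for $\mu$ is

$$
I-(I-g(B))^m,
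$$

and its norm is at most a constant $C_1$ depending only on $C$, $m$ and $q$.

If $x=\sum x_\mu$ is the decomposition of $x\in V_{jk}$ along the root subspaces, it follows that

$$
m^{-1}\|x\|^2\le\sum_\mu\|x_\mu\|^2\le mC_1^2\|x\|^2 .
$$

The finitely many remaining subspaces in part 2, including $V_0$, are finite-dimensional, so they satisfy such inequalities with some constants. Substituting these inequalities into (2) for the basis of part 2 gives (2) for the root subspaces. Their span is dense by part 2. ∎
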